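\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\algA}{\mathbf{A}}
\newcommand{\algB}{\mathbf{B}}
\newcommand{\algF}{\mathbf{F}}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\HSP}{HSP}
\DeclareMathOperator{\proj}{proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Short pp-definitions from the Kurosh--Ore exchange property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bul\'in and Kompatscher proved that if a finite algebra has a $k$-edge term and
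generates a residually finite variety, then its $n$-ary invariant relations have
primitive positive definitions of length $O(n^{\max(2,k-1)})$. We give a short,
self-contained proof with the same bound. An invariant relation is described by
its small projections and one `equation' per coordinate, much as a subspace is
described by a system in echelon form. The exchange property of modular lattices
then lets us check each equation from left to right with bounded memory. The
proof needs no critical relations, compact representations or multi-sorted
languages, and it produces a finite relational basis along the way.
\end{abstract}

\section{Introduction}

In constraint satisfaction, one relation can be simulated by others whenever it
has a \emph{primitive positive} (\emph{pp-}) definition from them, that is, a
definition built from atoms by conjunction and existential quantification. The
length of the definition is the cost of the simulation. A finite constraint
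language has \emph{short pp-definitions} if this cost is polynomial in the arity
$n$ of the relation being defined.

Such a language can define only $2^{n^{O(1)}}$ relations of arity $n$, so it has
\emph{few subpowers}. Languages with few subpowers have tractable constraint
satisfaction problems, and they are exactly the languages preserved by an
\emph{edge operation}~\cite{BIMMVW,IMMVW}. Bul\'in and Kompatscher~\cite{BK}
conjectured that all of them have short pp-definitions. Their main theorem
\cite[Theorem~4.6]{BK} gives definitions of length $O(n^{\max(2,k-1)})$ when the
polymorphism algebra has a $k$-edge term and generates a residually finite
variety. This covers all languages with few subpowers on at most three elements.

The only proof of this theorem that we know of is the original one. It writes a
relation as an intersection of critical relations and applies the theorem of
Kearnes and Szendrei~\cite{KS} that critical relations of large arity have the
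parallelogram property. It bounds the number of critical relations needed by
means of compact representations~\cite{BIMMVW}. Each of them is then made reduced
and decomposed in a multi-sorted language over the factors of a power of the
algebra, and the result is translated back.

In this paper we prove the same theorem, Theorem~\ref{thm:main} below, inside a
single lattice: the congruence lattice of the relation $R$ to be defined. There
are two steps.
\begin{itemize}
\item Membership in $R$ amounts to conditions on fewer than $k$ coordinates,
together with one condition for each coordinate $i$. The latter says that $x_i$
and $(x_1,\dots,x_{i-1})$ determine the same element of a certain quotient of $R$
with boundedly many elements.
\item A subdirectly irreducible quotient of $R$ can be evaluated by reading the
coordinates in order, while remembering at each step only an element of a trivial
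or subdirectly irreducible quotient of $R$. Residual finiteness bounds this
memory, so the evaluation is expressed by a formula of linear length.
\end{itemize}
The second step is the main simplification. It is an iteration of the exchange
argument behind the Kurosh--Ore theorem on modular lattices.

Several ingredients are known, and we prove them here only to keep the paper
self-contained. Varieties with an edge term are congruence modular by
\cite[Theorem~4.2]{BIMMVW}; our proof goes through tolerances, following the
approach of Cz\'edli, Horv\'ath and Lipparini~\cite{CH,CHL}. The exchange lemma
is classical (see \cite[Section~IV.1]{G}). The first step is a variant of the
fact that compact representations are generating sets \cite[Corollary~3.9]{BIMMVW},
and is related to \cite[Theorem~3.6]{KS}. Its induction on sets of coordinates is
the one in Aichinger and Mayr \cite[Lemma~4.2]{AM}, with three uses of the edge
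term in place of a parallelogram term. Finally, chains of ternary constraints
through subdirectly irreducible algebras already occur in~\cite{BK}, where they
define critical relations. Our contribution is to obtain such chains for $R$
itself from the exchange property, which removes the reductions listed above.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes the terminology and presents a guiding example.
Section~\ref{sec:tools} contains three lemmas, none of which involves residual
finiteness. The theorem is proved in Section~\ref{sec:main}, and
Section~\ref{sec:discussion} comments on the scope of the argument.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\proj_I$ for the projection of a tuple or a
relation to the set $I$ of coordinates. The $j$th entry of a tuple $\bar a$ is
$a_j$. From universal algebra we use only textbook facts about congruences and
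free algebras~\cite{BS}.

\subsection{Short definitions}

Let $\algA$ be a finite algebra with domain $A$. A relation $R\subseteq A^n$ is
\emph{invariant}, written $R\le\algA^n$, if it is closed under the operations of
$\algA$ applied coordinatewise. A nonempty invariant relation is thus an algebra
in the variety $\HSP(\algA)$ generated by $\algA$. The set $\Inv(\algA)$ of all
invariant relations is closed under pp-definitions.

\begin{definition}[\cite{BK}]
The algebra $\algA$ has \emph{pp-definitions of length $O(f(n))$} if there is a
finite set $\Gamma\subseteq\Inv(\algA)$ such that, for all $n\ge1$, every
$R\le\algA^n$ is defined by a pp-formula over $\Gamma$ with $O(f(n))$ symbols.
\end{definition}

As in~\cite{BK}, a variable counts as one symbol. Since $\Gamma$ is finite, it
suffices to count atoms. Any other finite set that pp-defines exactly
$\Inv(\algA)$ gives the same bound, because each atom over $\Gamma$ can be
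replaced by a fixed definition.

\subsection{Edge terms and residual finiteness}

For $k\ge2$, a \emph{$k$-edge term} of $\algA$ is a $(k+1)$-ary term $e$ such that
$\algA$ satisfies
\begin{align}
e(y,y,x,x,\dots,x)&\approx x,\tag{E1}\label{E1}\\
e(y,x,y,x,\dots,x)&\approx x,\tag{E2}\label{E2}\\
e(x,x,x,\dots,y,\dots,x)&\approx x
\qquad\text{(a single $y$, in any position $4,\dots,k+1$).}\tag{E3}\label{E3}
\end{align}
These identities hold throughout $\HSP(\algA)$, and they imply that $e$ is
idempotent: $e(x,\dots,x)\approx x$.

We call an element $\mu$ of a finite lattice \emph{irreducible} if
$\mu=\mu_1\wedge\mu_2$ implies $\mu\in\{\mu_1,\mu_2\}$. The top element counts as
irreducible. Every element is the meet of the irreducible elements above it. If
$\mu$ is irreducible in the congruence lattice $\Con(\algB)$ of a finite algebra,
then $\algB/\mu$ is trivial or subdirectly irreducible.

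A variety is \emph{residually finite} if its subdirectly irreducible members are
finite and fall into finitely many isomorphism classes. Suppose that $\HSP(\algA)$
is residually finite, and let $N\ge1$ bound the sizes of these members. Any
algebra in $\HSP(\algA)$ with at most $N$ elements is a homomorphic image of the
free algebra on $N$ generators, which is a subalgebra of $\algA^{A^N}$. So there
is an $\ell\ge1$, for instance $\ell=|A|^N$, such that
\begin{equation}\label{eq:ell}
\algB/\mu\in\HS(\algA^\ell)\quad
\text{for all finite $\algB\in\HSP(\algA)$ and all irreducible $\mu\in\Con(\algB)$.}
\end{equation}
Here $\HS(\algA^\ell)$ is the class of homomorphic images of subalgebras of
$\algA^\ell$.

\subsection{A guiding example}

For a nonempty $R\le\algA^n$ and $i\in[n]$, we define the congruences
\[
\eta_i=\{(\bar r,\bar s)\in R^2\mid r_i=s_i\},\qquad
\pi_i=\eta_1\wedge\dots\wedge\eta_i,\qquad
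\lambda_i=\pi_{i-1}\vee\eta_i
\]
of $R$, where $\pi_0=R^2$. The $\lambda_i$-class of a tuple of $R$ is determined
by its first $i-1$ entries, and also by its $i$th entry alone.

\begin{example}\label{ex:linear}
Let $R$ be a subspace of $\Z_p^n$. For each $i$, either $R$ satisfies an equation
$x_i=c_1x_1+\dots+c_{i-1}x_{i-1}$ and $\lambda_i=\eta_i$, or it satisfies no such
equation and $\lambda_i=R^2$. One equation for each $i$ of the first kind suffices
to define $R$. An equation can be checked by $O(n)$ atoms that compute the partial
sums $c_1x_1+\dots+c_jx_j$. The kernels $\psi_j\in\Con(R)$ of these sums are
irreducible and satisfy $\psi_{j-1}\wedge\eta_j\le\psi_j$.
\end{example}

In the general case, Corollary~\ref{cor:echelon} will supply the equations and
Lemma~\ref{lem:exchange} the partial sums.

\section{Universal-algebraic tools}\label{sec:tools}

In this section $\algA$ is a finite algebra with a $k$-edge term $e$.

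\subsection{Modularity and exchange}

Recall that a lattice is \emph{modular} if $\gamma\le\alpha$ implies
$(\gamma\vee\beta)\wedge\alpha=\gamma\vee(\beta\wedge\alpha)$. The inequality
$\ge$ holds in every lattice.

\begin{lemma}[{\cite[Theorem~4.2]{BIMMVW}}]\label{lem:modular}
For every $\algB\in\HSP(\algA)$, the lattice $\Con(\algB)$ is modular.
\end{lemma}

\begin{proof}
Let $\gamma\le\alpha$ and $\beta$ be congruences, and put
$\delta=\gamma\vee(\beta\wedge\alpha)$. Call a reflexive symmetric relation
$T\le\algB^2$ \emph{good} if $T\cap\alpha\subseteq\delta$. The relation
$\gamma\circ\beta\circ\gamma$ is good: if
$a\mathrel\gamma a'\mathrel\beta b'\mathrel\gamma b$ and $(a,b)\in\alpha$, then
$(a',b')\in\beta\wedge\alpha$. Its transitive closure is $\gamma\vee\beta$, so it
suffices to show that $T\circ T$ is good whenever $T$ is.

Let $a\mathrel Tc\mathrel Tb$ and $(a,b)\in\alpha$. By \eqref{E2} we have
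$b=e(a,b,a,b,\dots,b)$. Change the first two arguments together to $c$ and then to
$a$. Do the same with the arguments $4,\dots,k+1$, one at a time. This gives the
sequence
\begin{gather*}
b=e(a,b,a,b,b,\dots,b),\quad e(c,c,a,b,b,\dots,b),\quad e(a,a,a,b,b,\dots,b),\\
e(a,a,a,c,b,\dots,b),\quad e(a,a,a,a,b,\dots,b),\quad\dots,\quad e(a,\dots,a)=a.
\end{gather*}
Consecutive members are $T$-related, because their arguments are. Every member is
$\alpha$-related to $a$, because replacing the arguments $b$ by $a$ turns it into
$a$, by \eqref{E1}, \eqref{E3} or idempotence. So consecutive members are
$\delta$-related, and $(a,b)\in\delta$.
\end{proof}

\begin{lemma}[Kurosh--Ore exchange]\label{lem:exchange}
In a finite modular lattice, let $\psi$ be irreducible and
$\alpha\wedge\beta\le\psi$. Then there is an irreducible $\mu\ge\alpha$ with
$\mu\wedge\beta\le\psi$.
\end{lemma}

\begin{proof}
Put $\gamma=\psi\wedge\beta$. By modularity,
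$(\gamma\vee\alpha)\wedge\beta=\gamma\vee(\alpha\wedge\beta)=\gamma$. Hence we can
choose $\mu\ge\alpha$ maximal with $\mu\wedge\beta=\gamma$.

Suppose that $\mu=\mu_1\wedge\mu_2$, and put $\delta_t=\mu_t\wedge\beta$ for
$t=1,2$. Then $\gamma\le\delta_t\le\beta$ and $\delta_1\wedge\delta_2=\gamma$.
Modularity gives $\beta\wedge(\psi\vee\delta_2)=\gamma\vee\delta_2=\delta_2$, so
$\delta_1\wedge(\psi\vee\delta_2)=\delta_1\wedge\delta_2=\gamma$. Using modularity
once more,
\[
(\psi\vee\delta_1)\wedge(\psi\vee\delta_2)
=\psi\vee\bigl(\delta_1\wedge(\psi\vee\delta_2)\bigr)=\psi.
\]
As $\psi$ is irreducible, $\delta_t\le\psi$ for some $t$. For this $t$ we have
$\mu_t\wedge\beta=\gamma$, and so $\mu_t=\mu$ by maximality.
\end{proof}

\subsection{Echelon form}

A tuple $\bar a$ is \emph{locally in} a relation $R$ of the same arity if
$\proj_I\bar a\in\proj_IR$ for all sets $I$ of coordinates with $0<|I|<k$. In the
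next lemma we view a relation $Q\subseteq A^m\times A$ as the edge set of a
bipartite graph with parts $A^m$ and $A$.

\begin{lemma}\label{lem:walk}
Let $Q\le\algA^{m+1}$, and let $(\bar c,b)\in A^m\times A$ be locally in $Q$. If
there is a walk from $\bar c$ to $b$ in $Q$, then $(\bar c,b)\in Q$.
\end{lemma}

\begin{proof}
We use induction on the length $d$ of the walk, for all $Q$ at once. The length is
odd, and for $d=1$ there is nothing to prove. Let $d\ge3$. The relation
$Q\circ Q^{-1}\circ Q$ is invariant, contains $Q$, and has a walk of length $d-2$
from $\bar c$ to $b$. By induction it contains $(\bar c,b)$. Thus there are
$\bar u\in A^m$ and $b'\in A$ with
\[
(\bar c,b'),\ (\bar u,b'),\ (\bar u,b)\in Q.
\]

We now show, by induction on $|J|$, that for every $J\subseteq[m]$ there is a tuple
$(\bar v,b)\in Q$ such that $\bar v$ agrees with $\bar c$ on $J$. The case $J=[m]$
is the lemma. For $|J|\le k-2$, the claim holds because $(\bar c,b)$ is locally in
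$Q$. Otherwise choose distinct $j_1,\dots,j_{k-1}\in J$ and, by induction, tuples
$(\bar v^t,b)\in Q$ such that $\bar v^t$ agrees with $\bar c$ on
$J\setminus\{j_t\}$. Put
\[
f(\bar w)=e(\bar v^1,\bar w,\bar v^1,\bar v^2,\dots,\bar v^{k-1}),\qquad
z=e(b,b',b,\dots,b).
\]
If $\bar w$ agrees with $\bar c$ on $J$, then so does $f(\bar w)$. This follows
from \eqref{E2} at $j_1$, from \eqref{E3} at $j_2,\dots,j_{k-1}$, and from
idempotence on the rest of $J$. Now apply $e$ three times inside $Q$, using
\eqref{E1} in the first and third lines:
\begin{align*}
e\bigl((\bar u,b),(\bar u,b'),(\bar v^1,b),(\bar v^1,b),\dots,(\bar v^1,b)\bigr)
  &=(\bar v^1,z),\\
e\bigl((\bar v^1,b),(\bar c,b'),(\bar v^1,b),(\bar v^2,b),\dots,(\bar v^{k-1},b)\bigr)
  &=(f(\bar c),z),\\
e\bigl((\bar v^1,z),(f(\bar c),z),(\bar v^1,b),(\bar v^2,b),\dots,(\bar v^{k-1},b)\bigr)
  &=(f(f(\bar c)),b).
\end{align*}
The last tuple lies in $Q$, and $f(f(\bar c))$ agrees with $\bar c$ on $J$.
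\end{proof}

\begin{corollary}\label{cor:echelon}
Let $R\le\algA^n$ be nonempty, and let $\bar a$ be locally in $R$. Suppose that for
all $i\in[n]$ and all $\bar r,\bar s\in R$,
\begin{equation}\label{eq:equation}
(r_1,\dots,r_{i-1},s_i)=(a_1,\dots,a_i)\quad\text{implies}\quad
(\bar r,\bar s)\in\lambda_i.
\end{equation}
Then $\bar a\in R$.
\end{corollary}

\begin{proof}
We show by induction on $i=0,\dots,n$ that some tuple of $R$ agrees with $\bar a$ on
$[i]$. The case $i=0$ holds as $R\neq\emptyset$. Let $\bar r\in R$ agree with
$\bar a$ on $[i-1]$. Since $\bar a$ is locally in $R$, there is $\bar s\in R$ with
$s_i=a_i$. By \eqref{eq:equation}, $\bar r$ and $\bar s$ are joined by a sequence
in $R$ whose consecutive members agree on $[i-1]$ or at $i$. Projected to $[i]$,
it becomes a sequence of edges of $Q=\proj_{[i]}R$ in which consecutive edges share
a vertex. So $Q$ has a walk from $(a_1,\dots,a_{i-1})$ to $a_i$, and
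Lemma~\ref{lem:walk} gives $(a_1,\dots,a_i)\in Q$.
\end{proof}

\section{Main result}\label{sec:main}

Let $\algA$ be a finite algebra with a $k$-edge term such that $\HSP(\algA)$ is
residually finite. Fix $\ell$ as in \eqref{eq:ell}, and let $\Gamma$ be the finite
set of all invariant relations of arity at most $\max(k-1,2\ell+1)$. It remains to
enforce condition \eqref{eq:equation} by a short formula over $\Gamma$. We do this
for one irreducible congruence above $\lambda_i$ at a time.

\begin{lemma}\label{lem:chain}
Let $R\le\algA^n$ be nonempty, let $i\in[n]$, and let $\psi\ge\lambda_i$ be
irreducible in $\Con(R)$. There is a pp-formula $\phi_{i,\psi}(x_1,\dots,x_i)$ over
$\Gamma$ with $i$ atoms such that, for all $\bar r,\bar s\in R$,
\begin{enumerate}
\item[\rm(a)] $\phi_{i,\psi}(r_1,\dots,r_i)$ holds, and
\item[\rm(b)] if $\phi_{i,\psi}(r_1,\dots,r_{i-1},s_i)$ holds, then
$(\bar r,\bar s)\in\psi$.
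\end{enumerate}
\end{lemma}

\begin{proof}
Put $\psi_i=\psi_{i-1}=\psi$, and note that $\psi_{i-1}\ge\pi_{i-1}$. We continue
downwards for $j=i-1,\dots,1$. Given an irreducible
$\psi_j\ge\pi_j=\pi_{j-1}\wedge\eta_j$, Lemmas~\ref{lem:modular}
and~\ref{lem:exchange} provide an irreducible $\psi_{j-1}\ge\pi_{j-1}$ with
\begin{equation}\label{eq:step}
\psi_{j-1}\wedge\eta_j\le\psi_j.
\end{equation}
At the end we have $\psi_0\ge\pi_0=R^2$, so $R/\psi_0$ has one element.

By \eqref{eq:ell}, for $j=0,\dots,i$ there are a subalgebra $\algF_j\le\algA^\ell$
and a surjective homomorphism $g_j\colon\algF_j\to R/\psi_j$. For $j\in[i]$ let
\[
T_j=\bigl\{(\bar y,t_j,\bar y')\in F_{j-1}\times A\times F_j \bigm|
\bar t\in R,\ g_{j-1}(\bar y)=\bar t/\psi_{j-1},\ g_j(\bar y')=\bar t/\psi_j\bigr\}.
\]
All the maps in this definition are homomorphisms, so $T_j\le\algA^{2\ell+1}$ and
$T_j\in\Gamma$. With $\ell$-tuples of variables $\bar y^0,\dots,\bar y^i$, set
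\[
\phi_{i,\psi}(x_1,\dots,x_i)\ \equiv\
\exists\bar y^0\dots\exists\bar y^i\ \bigwedge_{j=1}^iT_j(\bar y^{j-1},x_j,\bar y^j).
\]
To prove (a), choose each $\bar y^j$ so that $g_j(\bar y^j)=\bar r/\psi_j$.

To prove (b), let $\bar y^0,\dots,\bar y^i$ witness
$\phi_{i,\psi}(r_1,\dots,r_{i-1},s_i)$. We claim that
$g_j(\bar y^j)=\bar r/\psi_j$ for $j=0,\dots,i-1$. This is trivial for $j=0$. Let
$1\le j<i$, and let $\bar t\in R$ witness the $j$th atom. Then
$(\bar t,\bar r)\in\psi_{j-1}$ by induction, and $t_j=r_j$. So \eqref{eq:step}
gives $g_j(\bar y^j)=\bar t/\psi_j=\bar r/\psi_j$, as claimed.

Finally, let $\bar t\in R$ witness the $i$th atom. By the claim,
$(\bar r,\bar t)\in\psi_{i-1}=\psi$. Also $t_i=s_i$, so
$(\bar t,\bar s)\in\eta_i\le\psi$. Hence $(\bar r,\bar s)\in\psi$.
\end{proof}

The theorem now follows by taking a conjunction.

\begin{theorem}[{\cite[Theorem~4.6]{BK}}]\label{thm:main}
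If a finite algebra $\algA$ has a $k$-edge term and $\HSP(\algA)$ is residually
finite, then $\algA$ has pp-definitions of length $O(n^{\max(2,k-1)})$.
\end{theorem}

\begin{proof}
Let $R\le\algA^n$. If $R$ is empty, it is defined by the single atom
$(\proj_{\{1\}}R)(x_1)$. Otherwise, let $\Psi_i$ be the set of irreducible
congruences of $R$ above $\lambda_i$, and consider the formula
\begin{equation}\label{eq:formula}
\bigwedge_{\substack{I\subseteq[n]\\0<|I|<k}}(\proj_IR)(\proj_I\bar x)
\ \wedge\
\bigwedge_{i=1}^n\ \bigwedge_{\psi\in\Psi_i}\phi_{i,\psi}(x_1,\dots,x_i)
\end{equation}
over $\Gamma$. Every tuple of $R$ satisfies it, by Lemma~\ref{lem:chain}(a).
Conversely, let $\bar a$ satisfy it. Then $\bar a$ is locally in $R$, and
\eqref{eq:equation} holds by Lemma~\ref{lem:chain}(b), because
$\lambda_i=\bigwedge\Psi_i$. So $\bar a\in R$ by Corollary~\ref{cor:echelon}.

Since $\lambda_i\ge\eta_i$, the congruence $\lambda_i$ has at most $|A|$ classes.
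Therefore $|\Psi_i|\le c$, where $c$ is the number of equivalence relations on $A$.
The number of atoms in \eqref{eq:formula} is thus at most
\[
\sum_{j=1}^{k-1}\binom nj+c\binom{n+1}2=O(n^{\max(2,k-1)}).\qedhere
\]
\end{proof}

The proof does not assume that $\Inv(\algA)$ has a finite relational basis, a fact
known from~\cite{KS} in this setting and from~\cite{AMM} for all finite algebras
with an edge term. It shows directly that $\Gamma$ is such a basis. The atoms in
the chains have arity $2\ell+1$, compared with $3\ell$ in~\cite{BK}.

\section{Discussion}\label{sec:discussion}

\subsection{Beyond residual finiteness}

We used residual finiteness only to choose the maps $g_j$, and only for quotients
of $R$ itself. The proof therefore gives a statement about individual relations.
Let $\algA$ be any finite algebra with a $k$-edge term, and suppose that all
subdirectly irreducible quotients of $R\le\algA^n$ lie in $\HS(\algA^\ell)$. Then
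$R$ has a pp-definition with $O(n^{\max(2,k-1)})$ atoms, each of them an invariant
relation of arity at most $\max(k-1,2\ell+1)$. This does not settle the conjecture
of~\cite{BK}, because in general $\ell$ depends on $R$.

\subsection{Computing the definitions}

Bul\'in and Kompatscher ask whether a short definition of $R$ can be computed in
polynomial time from generators of $R$ \cite[Question~6.3]{BK}.
Kalampakas~\cite{Ka} has recently done this for a family of algebras with a
$3$-edge term. For our formula \eqref{eq:formula}, the task is to compute the
quotient maps $R\to R/\psi_j$ on the generators. We do not know whether the choices
in Lemma~\ref{lem:exchange} can be made efficiently.

\begin{thebibliography}{99}

\bibitem{AM}
E.~Aichinger and P.~Mayr,
\emph{Independence of algebras with edge term},
Internat. J. Algebra Comput. 25 (2015); arXiv:1504.02663.

\bibitem{AMM}
E.~Aichinger, P.~Mayr, and R.~McKenzie,
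\emph{On the number of finite algebraic structures},
J. Eur. Math. Soc. 16 (2014), 1673--1686.

\bibitem{BIMMVW}
J.~Berman, P.~Idziak, P.~Markovi\'c, R.~McKenzie, M.~Valeriote, and R.~Willard,
\emph{Varieties with few subalgebras of powers},
Trans. Amer. Math. Soc. 362 (2010), 1445--1473.

\bibitem{BK}
J.~Bul\'in and M.~Kompatscher,
\emph{Polynomial definability in constraint languages with few subpowers},
arXiv:2305.01984. Conference version:
\emph{Short definitions in constraint languages},
MFCS 2023, LIPIcs 272, 28:1--28:15.

\bibitem{BS}
S.~Burris and H.~P. Sankappanavar,
\emph{A Course in Universal Algebra}, Springer, 1981.

\bibitem{CH}
G.~Cz\'edli and E.~K. Horv\'ath,
\emph{Congruence distributivity and modularity permit tolerances},
Acta Univ. Palack. Olomuc. Fac. Rerum Natur. Math. 41 (2002), 39--42.

\bibitem{CHL}
G.~Cz\'edli, E.~K. Horv\'ath, and P.~Lipparini,
\emph{Optimal Mal'tsev conditions for congruence modular varieties},
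Algebra Universalis 53 (2005), 267--279.

\bibitem{G}
G.~Gr\"atzer,
\emph{General Lattice Theory}, 2nd ed., Birkh\"auser, 1998.

\bibitem{IMMVW}
P.~Idziak, P.~Markovi\'c, R.~McKenzie, M.~Valeriote, and R.~Willard,
\emph{Tractability and learnability arising from algebras with few subpowers},
SIAM J. Comput. 39 (2010), 3023--3037.

\bibitem{Ka}
A.~Kalampakas,
\emph{Automatic constraints with few subpowers and graphoid recognition},
arXiv:2609.07891, 2026.

\bibitem{KS}
K.~A. Kearnes and \'A.~Szendrei,
\emph{Clones of algebras with parallelogram terms},
Internat. J. Algebra Comput. 22 (2012), 1250005.

\end{thebibliography}

\end{document}
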